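\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exs}[thm]{Examples}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On principal Borel fixed ideals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a CW-complex that supports a minimal free resolution of an
arbitrary principal $p$-Borel ideal in $S=\Bbbk[x_1,\dots,x_n]$, and more
generally of any product of such ideals. We give a combinatorial rule for all
multigraded Betti numbers and an explicit basis of the Koszul homology. None of
these depends on $\Bbbk$, so Pardue's conjecture on Betti numbers holds for
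ideals with one Borel generator. We show that, for every prime $p$, it fails for
an ideal with two Borel generators of the same degree.
\end{abstract}
\maketitle

\section{Introduction}

Generic initial ideals in $S=\Bbbk[x_1,\dots,x_n]$ are Borel fixed, and in
characteristic zero the syzygies of Borel fixed ideals are well understood.
Eliahou and Kervaire found their minimal free resolutions \cite{EK}, which are
supported on CW-complexes \cite{BW} and even on regular ones \cite{Me}.
Sinefakopoulos \cite{Si1} gave polyhedral resolutions, first for principal Borel
ideals and then for all Borel fixed ideals generated in one degree (see also
\cite{NR}).

The Borel fixed ideals of characteristic $p$, called $p$-Borel ideals, are much
harder. Their systematic study began with Pardue \cite{Pa}. He conjectured that
the Betti numbers of a $p$-Borel ideal, regarded as a monomial ideal over an
arbitrary field, are independent of that field. Caviglia and Kummini \cite{CK}
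disproved this, and also found $p$-Borel ideals with no minimal CW-resolution.

Most positive results concern \emph{principal} $p$-Borel ideals, those with a
single generator in the Borel sense. Their regularity was determined in
\cite{AH,HP}, and their extremal Betti numbers are independent of the field
\cite{Po1}. Complete answers have required restrictions on the generator.
Minimal CW-resolutions were given in the Cohen--Macaulay case in \cite{Ba}.
The Koszul homology and minimal resolutions of the \emph{special} ideals
(defined in Section 2) were found in \cite{EPP}, \cite[Chapter 6]{JW} and
\cite{Si2}; we follow \cite{Si2} for the scope of these results. Popescu
\cite{Po2} treated a further class by means of monomial cycles, and showed that
binomial cycles suffice for the third Koszul homology in the principal case. To
our knowledge, the Betti numbers of a general principal $p$-Borel ideal have not
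been described, nor shown to be independent of the field. We determine them
here, together with a minimal resolution. The paper is arranged as follows.

In Section 2, we fix notation and state the results that we quote.

In Section 3, we treat all products of ideals $(x_1^d,\dots,x_r^d)$ in which the
exponents $d$ form a chain under divisibility. This class contains every
principal $p$-Borel ideal, and every product of principal $p$-Borel ideals for
the same $p$. We define \emph{admissible symbols}, which play the role of the
Eliahou--Kervaire symbols. Theorem \ref{T:betti} shows that they count the Betti
numbers over every field, and attaches an explicit Koszul cycle to each of them.
Our main result, Theorem \ref{T:res}, shows that they are the cells of a
CW-complex that supports a minimal free resolution over every field.

In Section 4, we show that one Borel generator is the exact limit. By Theorem
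\ref{T:two}, the Betti numbers of an ideal with two Borel generators of the same
degree can depend on the field, and the exceptional characteristic can be
prescribed.

\section{Notation and preliminaries}

\subsection{Monomial ideals}
The field $\Bbbk$ is arbitrary, and $p$ is a prime that need not be its
characteristic. We put $[n]=\{1,\dots,n\}$. For $\sigma\subseteq[n]$, the vector
$\ep_\sigma\in\mathbb N^n$ is the indicator vector of $\sigma$. We omit braces
around single elements.

A monomial ideal $I$ is \emph{$p$-Borel} if $(x_i/x_j)^cx^b\in I$ whenever
$x^b\in I$, $i<j$ and $\binom{b_j}{c}\not\equiv0\pmod p$. Over an infinite field
of characteristic $p$ these are exactly the Borel fixed ideals. We write
$\langle u_1,\dots,u_s\rangle$ for the smallest $p$-Borel ideal containing the
monomials $u_1,\dots,u_s$. It equals $\sum_i\langle u_i\rangle$. Put
\[
P(r,d)=(x_1^d,\dots,x_r^d).
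\]
If $b_i=\sum_j b_{ij}p^j$ with $0\le b_{ij}<p$, then by \cite{Pa} (see also
\cite[Section 3]{Si2})
\begin{equation}\label{E:pardue}
\langle x^b\rangle=\prod_{i,j}P(i,p^j)^{b_{ij}}.
\end{equation}

\begin{defi}
A \emph{Frobenius product} is an ideal $I=\prod_{t=1}^N P(r_t,d_t)$, $N\ge1$,
such that of any two of the positive integers $d_t$ one divides the other.
Factors may be repeated. We call $d_t$ the \emph{size} and $r_t$ the
\emph{position} of the $t$-th factor.
\end{defi}

By \eqref{E:pardue}, products of principal $p$-Borel ideals other than $S$ are
Frobenius products. When all sizes are $1$ we obtain the principal Borel ideals
of characteristic zero. The special ideals of \cite{Si2} are the Frobenius
products $\prod_j P(r_j,d_j)^{c_j}$ with $r_1\ge r_2\ge\cdots$ and
$c_jd_j<d_{j+1}$.

For a monomial ideal $I$ and $a\in\mathbb N^n$, the upper Koszul simplicial
complex is
\[
K^a(I)=\{\sigma\subseteq\operatorname{supp}(a): x^{a-\ep_\sigma}\in I\}.
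\]
Let $K(x;I)$ be the Koszul complex with coefficients in $I$, with exterior
generators $e_i$ and $\partial e_i=x_i$. Its part of degree $a$ has the basis
$x^{a-\ep_\sigma}e_\sigma$, $\sigma\in K^a(I)$, and is the augmented chain
complex of $K^a(I)$. Hence \cite[Theorem 1.34]{MS}
\begin{equation}\label{E:betti}
\beta_{i,a}(I)=\dim_\Bbbk\tilde H_{i-1}(K^a(I);\Bbbk).
\end{equation}

\subsection{Cellular resolutions}
Let $X$ be a finite polyhedral complex whose vertices are labelled by monomials
generating $I$, not necessarily minimally. Label each cell by the least common
multiple of its vertex labels. Homogenizing the cellular chain complex gives a
complex $\mathbf F_X$ of free $S$-modules. Let $X_{\preceq b}$ be the subcomplex
of cells whose labels divide $x^b$.

\begin{prop}[\cite{BS}]\label{P:BS}
If every $X_{\preceq b}$ is empty or acyclic, then $\mathbf F_X$ is a free
resolution of $I$.
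\end{prop}

The complex $\mathbf F_X$ is defined in the same way for a CW-complex whose
labels weakly increase along the face order. When it resolves $I$, we say that
$X$ \emph{supports} the resolution.

\subsection{Results from discrete Morse theory}
Direct the edges of the Hasse diagram of a complex downwards. A matching in this
diagram is \emph{acyclic} if reversing its edges creates no directed cycle. A
finite simplicial complex is contractible if it has an acyclic matching that
covers all faces, including the empty one \cite{Fo}.

\begin{thm}[{\cite[Section 1]{BW}}]\label{T:BW}
Let the labelled polyhedral complex $X$ support a free resolution of $I$.
Suppose that an acyclic matching on its nonempty cells pairs only cells with
equal labels. Then there is a CW-complex that supports a free resolution of $I$
and whose cells correspond to the unmatched cells of $X$, with the same
dimensions and labels. The complex and the differential, which is the sum over
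gradient paths, are defined independently of $\Bbbk$.
\end{thm}

\section{Cellular resolutions of principal $p$-Borel ideals}

Throughout this section $I=\prod_{t=1}^NP(r_t,d_t)$ is a Frobenius product.

\subsection{Three lemmas on paths}
Let $\Lambda$ consist of the sizes $d_t$ and $\infty$. We agree that $0$ is the
only multiple of $\infty$. Thus, if $d\le d'$ in $\Lambda$, every multiple of
$d'$ is a multiple of $d$. For $c\in\mathbb N$, let $\fl cd$ be the largest
multiple of $d$ that is at most $c$. Let $D_i(d)$ be the total size of the
factors with position $i$ and size at least $d$.

A \emph{path} is a sequence $\lambda=(\lambda_1\le\dots\le\lambda_n)$ in
$\Lambda$. It \emph{counts} the $t$-th factor if $d_t\ge\lambda_{r_t}$. Its
\emph{slack} at $b\in\mathbb N^n$ is
\[
s(b,\lambda)=\sum_{i=1}^n\bigl(\fl{b_i}{\lambda_i}-D_i(\lambda_i)\bigr).
\]
The $i$-th term is a multiple of $\lambda_i$. We write $s^{\le h}$ and $s^{>h}$
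for the sums over $i\le h$ and $i>h$.

The first lemma rests on greedy packing of items with divisible sizes, a
classical device (compare \cite{CGJ}).

\begin{lemma}\label{L:member}
We have $x^b\in I$ if and only if $s(b,\lambda)\ge0$ for every path $\lambda$.
\end{lemma}
\begin{proof}
Membership means that the factors can be placed in bins $1,\dots,n$, the $t$-th
in a bin $i\le r_t$, so that the total size in bin $i$ is at most $b_i$. Given
such a placement and a path $\lambda$, every counted factor in bin $i$ has size
at least $\lambda_i$. The total size of these factors is therefore at most
$\fl{b_i}{\lambda_i}$. Summing over $i$ gives $s(b,\lambda)\ge0$.

For the converse we keep $\Lambda$ fixed and use induction on $n$. Go through
the factors of position $n$ in order of decreasing size. Put each one in bin $n$
if it fits, and reject it otherwise. Let $T(d)$ be the total size of the
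rejected factors of size at least $d$. We claim that for each $d\in\Lambda$
there is $d'\ge d$ in $\Lambda$ with
\[
T(d)=D_n(d')-\fl{b_n}{d'}.
\]
If $T(d)=0$, take $d'=\infty$. Otherwise let $d'$ be the least size $\ge d$ of a
rejected factor. Once the factors of size at least $d'$ have been treated, the
load of the bin is a multiple of $d'$ and its free space is less than $d'$. So
the load is $\fl{b_n}{d'}$, and the claim follows.

If $n=1$, the claim and the hypothesis show that nothing is rejected. If $n>1$,
give the rejected factors position $n-1$ and discard bin $n$ with its contents.
By the claim, the slack of $(\lambda_1,\dots,\lambda_{n-1})$ in the new problem
equals $s(b,(\lambda_1,\dots,\lambda_{n-1},d'))$ for some
$d'\ge\lambda_{n-1}$. This is nonnegative, so induction applies.
\end{proof}

The next two lemmas adapt the familiar exchange of tails between crossing
paths. Divisibility allows us to use it on paths whose slack is small but not
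zero.

\begin{lemma}\label{L:tail}
Let $h<n$, let $b,b'\in\mathbb N^n$ agree in the first $h$ coordinates, and let
$x^{b'}\in I$. Let $\lambda,\mu$ be paths with $\lambda_h$ finite and
$s(b,\lambda)<\lambda_h\le\mu_{h+1}$. Then
\[
s^{>h}(b',\mu)\ge s^{>h}(b,\lambda).
\]
\end{lemma}
\begin{proof}
Lemma \ref{L:member} for the path
$(\lambda_1,\dots,\lambda_h,\mu_{h+1},\dots,\mu_n)$ gives
\[
s^{\le h}(b,\lambda)+s^{>h}(b',\mu)\ge0>s(b,\lambda)-\lambda_h.
\]
Thus $s^{>h}(b',\mu)>s^{>h}(b,\lambda)-\lambda_h$. Both tail sums are multiples
of $\lambda_h$, which proves the lemma.
\end{proof}

\begin{lemma}\label{L:uncross}
Let $x^b\in I$, and let $\lambda,\mu$ be paths with
$s(b,\lambda)<\lambda_h<\mu_h$. Put $\nu_i=\mu_i$ for $i\le h$ and
$\nu_i=\max(\lambda_i,\mu_i)$ for $i>h$. Then $\nu$ is a path and
$s(b,\nu)\le s(b,\mu)$.
\end{lemma}
\begin{proof}
Clearly $\nu$ is a path, and we may assume $h<n$. The coordinatewise minimum
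$\kappa$ of $\lambda$ and $\mu$ is a path with $\kappa_{h+1}\ge\lambda_h$. So
$s^{>h}(b,\kappa)\ge s^{>h}(b,\lambda)$ by Lemma \ref{L:tail}. Now use the
identity
\[
s^{>h}(b,\kappa)+s^{>h}(b,\nu)=s^{>h}(b,\lambda)+s^{>h}(b,\mu).\qedhere
\]
\end{proof}

\subsection{Admissible symbols}
Fix $a$ with $x^a\in I$, and put $V=\operatorname{supp}(a)$ and $K=K^a(I)$. A
path $\lambda$ \emph{meets} $i\in V$ if $a_i$ is a multiple of $\lambda_i$, and
\emph{misses} $i$ otherwise. If $\lambda$ meets $i$ and $\mu$ misses $i$, then
$\lambda_i<\mu_i$. For $\sigma\subseteq V$ put
$s_\sigma(\lambda)=s(a-\ep_\sigma,\lambda)$. Then
\begin{equation}\label{E:weight}
s_\sigma(\lambda)=s(a,\lambda)-\sum_{i\in\sigma,\ \lambda\text{ meets }i}\lambda_i .
\end{equation}
For $\sigma\in K$ and $q\in V$, define the set of \emph{obstructions}
\[
O(\sigma,q)=\{\lambda: s_{\sigma\cup q}(\lambda)<0\}.
\]
The following facts are immediate from Lemma \ref{L:member} and
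\eqref{E:weight}.
\begin{itemize}
\item[(O1)] $O(\sigma,q)$ is empty if and only if $\sigma\cup q\in K$. In
particular, it is empty if $q\in\sigma$.
\item[(O2)] For $q\notin\sigma$, we have $\lambda\in O(\sigma,q)$ if and only if
$\lambda$ meets $q$ and $s_\sigma(\lambda)<\lambda_q$.
\item[(O3)] If $\sigma\subseteq\tau$ are faces, then
$O(\sigma,q)\subseteq O(\tau,q)$. A member of $O(\tau,q)$ that misses every
element of $\tau\setminus\sigma$ lies in $O(\sigma,q)$.
\end{itemize}

\begin{defi}\label{D:pivot}
The \emph{pivots} $q_1<q_2<\cdots$ of a face $\sigma\in K$ are defined as
follows. Let $q_1=\min V$, and suppose that $q_i$ has been defined.
\begin{itemize}
\item If $O(\sigma,q_i)$ is empty, the process ends and we say that $\sigma$
\emph{stops at} $q_i$.
\item Otherwise, $q_{i+1}$ is the least $j\in V$ with $j>q_i$ that is missed by
some member of $O(\sigma,q_i)$. If there is no such $j$, the process ends and we
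call $\sigma$ \emph{critical}.
\end{itemize}
An \emph{admissible symbol} is a pair $(a,\sigma)$ with $x^a\in I$ and $\sigma$
a critical face of $K^a(I)$.
\end{defi}

\begin{rem}
There is no need to list the obstructions. The least slack among paths with a
prescribed value of $\lambda_j$ is found by the usual shortest path recursion.
So admissibility can be tested in time polynomial in the size of the data.
\end{rem}

\begin{lemma}\label{L:later}
Let $q_1<\dots<q_k$ be the pivots of $\sigma$, and let $i<k$. Then some member
of $O(\sigma,q_i)$ misses all of $q_{i+1},\dots,q_k$.
\end{lemma}
\begin{proof}
We use descending induction on $i$. The case $i=k-1$ is the definition of
$q_k$. For $i<k-1$, put $h=q_{i+1}$. Choose $\lambda\in O(\sigma,h)$ missing
$q_{i+2},\dots,q_k$, and $\mu\in O(\sigma,q_i)$ missing $h$. Then
$s_\sigma(\lambda)<\lambda_h<\mu_h$. The path $\nu$ of Lemma \ref{L:uncross}
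agrees with $\mu$ up to $h$ and satisfies $s_\sigma(\nu)\le s_\sigma(\mu)$. So it
misses $h$, and it lies in $O(\sigma,q_i)$ by (O2). It is at least $\lambda$
after $h$, so it also misses $q_{i+2},\dots,q_k$.
\end{proof}

\begin{lemma}\label{L:toggle}
Let $\sigma$ and $\tau=\sigma\cup j$ be faces of $K$, with $j\notin\sigma$. If
one of them stops at $j$, then so does the other, and they have the same pivots.
\end{lemma}
\begin{proof}
Let $q_1<\dots<q_k=j$ be the pivots of the face that stops at $j$. Fix $i<k$ and
put $q=q_i$. By Lemma \ref{L:later} and (O3), there is
$\lambda\in O(\sigma,q)\subseteq O(\tau,q)$ that misses $j$. In particular
$q\notin\tau$.

Suppose that $\mu\in O(\tau,q)$ misses some $h\in V$ with $q<h\le j$. We claim
that a member of $O(\sigma,q)$ misses $h$. This is clear if $\lambda$ misses
$h$. Otherwise $h<j$ and
\[
s_\tau(\lambda)<\lambda_q\le\lambda_h<\mu_h .
\]
Lemma \ref{L:uncross}, with $b=a-\ep_\tau$, gives a path $\nu\in O(\tau,q)$ that
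misses both $h$ and $j$. By (O3) it lies in $O(\sigma,q)$, as claimed.

Thus the members of $O(\sigma,q)$ and those of $O(\tau,q)$ miss the same
elements of $V\cap(q,j]$, and $j$ is one of these elements. By induction on $i$,
both faces have the pivots $q_1,\dots,q_k$. Both stop at $j$ by (O1).
\end{proof}

\begin{thm}\label{T:match}
Match a face that stops at $j$ with the face obtained from it by adding or
removing $j$. This is an acyclic matching on $K$. Its unmatched faces are the
critical faces, and all of them are facets of $K$. Consequently $K$ is homotopy
equivalent to a wedge of spheres, with one sphere of dimension $|\sigma|-1$ for
each critical face $\sigma$.
\end{thm}
\begin{proof}
By (O1) and Lemma \ref{L:toggle}, the rule defines a matching whose unmatched
faces are the critical ones.

Let $\pi(\sigma)$ be the list of pivots of $\sigma$, followed by $n+1$ if
$\sigma$ is critical and by $n+2$ otherwise. We claim that
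$\sigma\subseteq\tau$ implies $\pi(\sigma)\ge\pi(\tau)$ lexicographically.
Suppose that both lists begin with the pivots $q_1,\dots,q_i$. If $\sigma$ stops
at $q_i$, its next entry is the largest possible. If not, then
$\varnothing\ne O(\sigma,q_i)\subseteq O(\tau,q_i)$, and the next entry for
$\tau$ is at most that for $\sigma$. This proves the claim.

Matched faces have the same list, so $\pi$ is constant on any directed cycle of
the modified Hasse diagram. Such a cycle contains a reversed edge, which adds
some vertex $j$, and hence all its faces stop at $j$. It must also contain an
edge that removes $j$. But that edge is matched, and so it has been reversed.
Therefore the matching is acyclic.

Let $\sigma$ be critical and $j\in V\setminus\sigma$. If $j$ is a pivot, then
$\sigma\cup j\notin K$ by (O1). Otherwise let $q$ be the last pivot before $j$,
and take $\lambda\in O(\sigma,q)$. By Definition \ref{D:pivot}, $\lambda$ meets
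$j$, and $s_\sigma(\lambda)<\lambda_q\le\lambda_j$. Again
$\sigma\cup j\notin K$. So $\sigma$ is a facet.

If $\varnothing$ is critical, then $K=\{\varnothing\}$ is the $(-1)$-sphere.
Otherwise the noncritical faces form a subcomplex $L$ that is covered by an
acyclic matching. So $L$ is contractible, and $K\simeq K/L$ is the stated wedge.
\end{proof}

\subsection{Betti numbers and Koszul homology}
Let $(a,\sigma)$ be admissible, with pivots $q_1<\dots<q_m$, and put
$q_{m+1}=n+1$. No pivot belongs to $\sigma$. Define the \emph{blocks}
\[
B_i=\{q_i\}\cup\{j\in\sigma:q_i<j<q_{i+1}\}\qquad(1\le i\le m),
\]
let $B$ be their union, and put
\[
z(a,\sigma)=x^{a-\ep_B}\,\partial(e_{B_1})\wedge\dots\wedge\partial(e_{B_m}).
\]
This is a cycle of $K(x;S)$, of homological degree $|\sigma|$ and multidegree
$a$.

\begin{thm}\label{T:betti}
Let $I$ be a Frobenius product, for instance a principal $p$-Borel ideal. Over
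every field,
\[
\beta_{i,a}(I)=\#\{\sigma:(a,\sigma)\text{ is admissible and }|\sigma|=i\}.
\]
Moreover, the cycles $z(a,\sigma)$ have coefficients in $I$, and their classes
form a basis of $H(x;I)=\operatorname{Tor}^S(I,\Bbbk)$.
\end{thm}
\begin{proof}
The formula follows from \eqref{E:betti} and Theorem \ref{T:match}.

The terms of $z(a,\sigma)$ are $\pm x^{a-\ep_\tau}e_\tau$, where $\tau$ is
obtained from $B$ by removing one element $j_i$ from each block $B_i$. We must
show that $\tau\in K$. Put
\[
\tau_i=\bigl(\sigma\cap[1,q_i)\bigr)\cup\bigcup_{l\ge i}(B_l\setminus j_l),
\]
so that $\tau_{m+1}=\sigma$ and $\tau_1=\tau$. We prove that $\tau_i\in K$ by
descending induction. Write $q=q_i$, $j=j_i$ and $\rho=\tau_{i+1}$. We may assume
$j\ne q$, and then $\tau_i=(\rho\cup q)\setminus j$.

Suppose that $s_{\tau_i}(\mu)<0$ for some path $\mu$. If $\mu$ met $j$, then
$\mu_j\ge\mu_q$ and \eqref{E:weight} would give
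$s_{\tau_i}(\mu)\ge s_\rho(\mu)\ge0$. So $\mu$ misses $j$, and
$s_{\rho\cup q}(\mu)<0$. We shall find a member of $O(\sigma,q)$ that misses
$j$. This is a contradiction, since $q<j<q_{i+1}$.

Choose $\lambda\in O(\sigma,q)$ missing all later pivots, by Lemma
\ref{L:later}. It meets $j$, so $\lambda_j<\mu_j$. Let $h\ge j$ be maximal such
that $\lambda_l<\mu_l$ for all $j\le l\le h$. The elements of
$\rho\setminus\sigma$ are later pivots. Those that are at most $h$ are missed by
$\lambda$, and hence by $\mu$. Therefore
\begin{equation}\label{E:head}
s^{\le h}_{\sigma\cup q}(\mu)\le s^{\le h}_{\rho\cup q}(\mu).
\end{equation}
If $h=n$, then $\mu$ itself is the required obstruction. If $h<n$, then
$\lambda_h<\mu_h\le\mu_{h+1}\le\lambda_{h+1}$. Choose $l\ge i$ with
$q_l\le h<q_{l+1}$. The set
\[
\rho'=(\sigma\cap[1,h])\cup(\rho\cap(h,n])
\]
is contained in $\tau_{l+1}$, so it is a face by induction. Lemma \ref{L:tail},
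with $b=a-\ep_\sigma$ and $b'=a-\ep_{\rho'}$, gives
$s^{>h}_\sigma(\lambda)\le s^{>h}_\rho(\mu)$. Together with \eqref{E:head}, this
shows that the path $\nu=(\mu_1,\dots,\mu_h,\lambda_{h+1},\dots,\lambda_n)$
satisfies
\[
s_{\sigma\cup q}(\nu)\le s_{\rho\cup q}(\mu)<0.
\]
It misses $j$, so it is the required obstruction. Thus $z(a,\sigma)$ has
coefficients in $I$.

By the proof of Theorem \ref{T:match}, taking the coefficients of a cycle on the
critical facets identifies $\tilde H(K;\Bbbk)$ with the vector space on these
facets. The cycle $z(a,\sigma)$ has coefficient $\pm1$ on $\sigma$. Each of its
other faces has a smaller sum of elements, because $q_i=\min B_i$. The resulting
matrix is triangular with diagonal entries $\pm1$, so the classes form a basis.
\end{proof}

\begin{exs}
1) For $I=(x_1,\dots,x_n)^d$, the only possible obstruction is $(1,\dots,1)$. So
$(a,\sigma)$ is admissible exactly when $b=a-\ep_\sigma$ has degree $d$ and every
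element of $\sigma$ exceeds $\min\operatorname{supp}(b)$. These are the
Eliahou--Kervaire symbols for the reversed order of the variables.

2) Let $p=2$ and
\[
I=\langle x_2x_4^2\rangle=(x_1,x_2)(x_1^2,x_2^2,x_3^2,x_4^2),
\]
which is not special. Take $a=(1,1,2,2)$ and $\sigma=\{2,4\}$. Then
$O(\sigma,1)$ consists of $(1,1,1,2)$, $(1,1,2,2)$ and $(1,1,\infty,\infty)$. All
three meet $2$ and the last misses $3$, so $q_2=3$. The set $O(\sigma,3)$
contains $(2,2,2,2)$, and all its members meet $4$. Hence $(a,\sigma)$ is
admissible, and
\[
z(a,\sigma)=x_3x_4\,(x_1e_2-x_2e_1)\wedge(x_3e_4-x_4e_3).
\]
The numbers of admissible symbols with $|\sigma|=0,1,2,3$ are $8,15,11,3$.
\end{exs}

\subsection{The minimal resolution}
We can now prove the main result.

\begin{thm}\label{T:res}
Let $I$ be a Frobenius product, for instance a principal $p$-Borel ideal or a
product of such ideals. There is a finite CW-complex, independent of $\Bbbk$,
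that supports a minimal free resolution of $I$ over every field. It has one cell
of dimension $|\sigma|$ and label $x^a$ for each admissible symbol $(a,\sigma)$,
and no other cells.
\end{thm}
\begin{proof}
Let $x^c$ be the least common multiple of the minimal generators of $I$. Let $X$
be the polyhedral complex consisting of the unit cubes
\[
[a,\sigma]=\{y\in\mathbb R^n:a-\ep_\sigma\le y\le a\},
\qquad a\le c,\quad\sigma\in K^a(I).
\]
Label each vertex by the monomial with that exponent vector. Then $[a,\sigma]$
has dimension $|\sigma|$ and label $x^a$. The subcomplex $X_{\preceq b}$ is the
union of the boxes $\{y: g\le y\le\min(b,c)\}$, where $x^g$ runs over the
minimal generators dividing $x^b$. So it is empty or star-shaped. By Proposition
\ref{P:BS}, $X$ supports a free resolution of $I$.

The cells with label $x^a$ form a copy of the face poset of $K^a(I)$. Match them
as in Theorem \ref{T:match}. Labels never increase along a directed edge, so a
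directed cycle would have constant label. Hence the union of these matchings is
acyclic, and Theorem \ref{T:BW} applies.

The unmatched cells are the admissible symbols with $a\le c$. There are no other
admissible symbols, by Theorem \ref{T:betti}, since $\beta_{i,a}(I)=0$ unless
$a\le c$. By the same theorem, the ranks of the resulting resolution are the
Betti numbers of $I$. So it is minimal.
\end{proof}

\begin{rems}
1) The differential can be written as follows. Put
$\sgn(i,\sigma)=(-1)^{|\sigma\cap[1,i)|}$. In $\mathbf F_X$ we have
\[
\partial[a,\sigma]=\sum_{i\in\sigma}\sgn(i,\sigma)
\bigl([a,\sigma\setminus i]-x_i\,[a-\ep_i,\sigma\setminus i]\bigr).
\]
Define an $S$-linear map $\varphi$ by
\[
\varphi[a,\sigma]=\begin{cases}
[a,\sigma]&\text{if $\sigma$ is critical in $K^a(I)$},\\
0&\text{if $\sigma$ stops at $j\in\sigma$},\\
\varphi\bigl([a,\sigma]-\sgn(j,\sigma\cup j)\,\partial[a,\sigma\cup j]\bigr)
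&\text{if $\sigma$ stops at $j\notin\sigma$}.
\end{cases}
\]
The recursion terminates by acyclicity, and it computes the sum over gradient
paths. The differential of the minimal resolution is $\varphi\partial$.

2) In characteristic $p$, the ideals $\prod_jP(n,p^j)^{c_j}$ are stable under
$GL_n$. Theorems \ref{T:betti} and \ref{T:res} apply to them for all $n$ and all
$c_j$. For $n=2$, compare \cite{CR}.

3) We do not know whether the CW-complex can always be chosen regular, or
polyhedral as in characteristic zero \cite{Si1}.
\end{rems}

\section{Ideals with two Borel generators}

In characteristic zero, the results for principal Borel ideals extend to all
Borel fixed ideals generated in one degree \cite{Si1}. In characteristic $p$,
there are counterexamples to Pardue's conjecture generated in one degree
\cite{CK}. We show that two Borel generators already suffice.

\begin{thm}\label{T:two}
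Let $p$ and $\ell$ be primes, possibly equal. There are monomials $u,v$ of the
same degree, in sufficiently many variables, such that the $p$-Borel ideal
$\langle u,v\rangle$ has different total Betti numbers in characteristics $0$
and $\ell$.
\end{thm}

We first show how to impose linear inequalities on a Koszul complex. The use of
widely separated powers of $p$ is inspired by \cite{CK}. In this section the
variables start with $x_0$, so that $P(r,d)=(x_0^d,\dots,x_r^d)$, and all sizes
are powers of $p$.

\begin{lemma}\label{L:threshold}
Let $V_1\subseteq\dots\subseteq V_m=[n]$. For each $k$, let
$w^k_1\le\dots\le w^k_n$ be powers of $p$, and let $C_k\in\mathbb N$. There are a
Frobenius product $J\subseteq\Bbbk[x_0,\dots,x_n]$ and a vector
$a=(a_0,\dots,a_n)$ of powers of $p$, as large as we wish, such that for
$\sigma\subseteq[n]$
\[
\sigma\in K^a(J)\iff\sum_{i\in\sigma\cap V_k}w_i^k\le C_k
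\quad\text{for all }k.
\]
\end{lemma}
\begin{proof}
Choose a power $H$ of $p$ with $H\ge(n+1)p\,w_n^k$ and $H\ge pC_k+1$ for all
$k$. Choose powers $L_0>\dots>L_m$ of $p$, with $L_m$ as large as we wish, such
that $L_{k-1}\ge2(n+1)HL_k$. Put $a_0=L_0$. For $i\ge1$, put $a_i=L_{k-1}$, where
$k$ is least with $i\in V_k$. Define
\[
\lambda^k=(L_k,\ pL_kw_1^k,\ \dots,\ pL_kw_n^k).
\]
Its entries lie in $[L_k,L_{k-1})$, and it meets $i\in[n]$ exactly when
$i\in V_k$.

We choose the factors of $J$ in rounds $k=1,\dots,m$. Round $k$ adds copies of
$P(i,\lambda_i^k)$, of total size $M_{ki}$, for $i=0,\dots,n$. The path
$\lambda^k$ counts exactly the factors of rounds $1,\dots,k$. We arrange that
\[
s(a,\lambda^k)=L_k(pC_k+1).
\]
Before round $k$, the slack of $\lambda^k$ at $a$ is a multiple of $L_k$. It is
at least $L_{k-1}$: for $k=1$ it is at least $a_0$, and for $k>1$ it is at least
$s(a,\lambda^{k-1})$. So the total size to be added is a multiple of $L_k$ and
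is at least $(n+1)HL_k$. We can therefore take $M_{ki}=HL_k$ for $0<i<n$, take
$M_{kn}$ to be a positive multiple of $HL_k$, and take $M_{k0}$ to be a multiple
of $L_k$ in $[HL_k,2HL_k)$.

By \eqref{E:weight}, $s_\sigma(\lambda^k)$ is negative if the $k$-th inequality
fails, and is at least $L_k$ if it holds. This proves one implication.

Now let $\sigma$ satisfy all the inequalities, put $b=a-\ep_\sigma$, and let
$\lambda$ be any path. Let $k$ be largest with $\lambda_n\le\lambda_n^k$, and put
$k=0$ if there is no such index. From the rounds after $k$, the path $\lambda$
counts no factor of position $n$. So the factors that it counts from those
rounds have total size at most
\[
\sum_{k'>k}(n+1)HL_{k'}\le L_k .
\]
If $k=0$, then either $\lambda_0=\infty$ and the slack is zero, or
$\fl{b_0}{\lambda_0}=L_0$ and the slack is nonnegative. If $k\ge1$ and
$\lambda\le\lambda^k$ coordinatewise, then
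$s_\sigma(\lambda)\ge s_\sigma(\lambda^k)-L_k\ge0$.

In the remaining case $\lambda_i>\lambda^k_i$ for some $i$. Then $\lambda$ omits
factors of round $k$ of total size at least $HL_k$. On the other hand,
$\lambda_j\le\lambda_n^k$ for all $j$, so
\[
\sum_j\fl{b_j}{\lambda_j}\ge\sum_jb_j-(n+1)\lambda_n^k
\ge\sum_j\fl{b_j}{\lambda_j^k}-HL_k .
\]
Again $s_\sigma(\lambda)\ge s_\sigma(\lambda^k)-L_k\ge0$. Lemma \ref{L:member}
now gives $\sigma\in K^a(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Put $M=2(\ell+1)$ and $n=3M$. For $t\in[M]$, denote the vertices $3t-2,3t-1,3t$
by $*_t,0_t,1_t$, and call them the $t$-th triple. Let $\Delta$ be the complex of
subsets of $[n]$ with at most one vertex in each triple. Its facets are the
words in $\{*,0,1\}^M$. Split $[M]$ into two halves of size $\ell+1$, and let
$\mathcal E$ be the family of $\ell$-subsets contained in one half. Call a word
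\emph{forbidden} if one of the following holds:
\begin{itemize}
\item[(i)] it has at least $M-1$ letters $*$;
\item[(ii)] it has no letter $1$, and the positions of its letters $0$ meet
every $E\in\mathcal E$;
\item[(iii)] the positions of its letters $1$ are contained in no
$E\in\mathcal E$.
\end{itemize}

\emph{Step 1: the cycles.} An $(M-1)$-cycle of $\Delta$ is a function $f$ on
words whose sum is zero on any three words that differ in just one fixed
position. Its values on $\{0,1\}^M$ are arbitrary. Its value on any other word
is, up to sign, the sum over all ways to replace the letters $*$ by $0$ or $1$.
Identify a word in $\{0,1\}^M$ with the set $A$ of positions of its letters $1$.

Suppose that $f$ vanishes on the words in (ii) and (iii). If $A$ contains no
member of $\mathcal E$, then replacing each letter $1$ by $0$ or $*$ expresses
$f(A)$ through words in (ii). So $f(A)=0$. By (iii), $f(A)=0$ also if $A$ lies in
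no member of $\mathcal E$. Hence the restriction of $f$ to $\{0,1\}^M$ is
supported on $\mathcal E$. Conversely, this support condition makes $f$ vanish on
(ii) and (iii). Vanishing on (i) then means that
\[
\sum_{E\in\mathcal E}f(E)=0\qquad\text{and}\qquad
\sum_{E\in\mathcal E,\ t\in E}f(E)=0\quad\text{for all }t\in[M].
\]
The second set of equations says that $f$ takes a constant value $c_i$ on the
$\ell$-subsets of the $i$-th half, with $\ell c_i=0$. The first equation then
says that $c_1+c_2=0$. So the cycles that vanish on all forbidden words form a
space of dimension $1$ in characteristic $\ell$, and of dimension $0$ otherwise.

\emph{Step 2: removing the forbidden words.} We apply Lemma \ref{L:threshold} to
the following inequalities, in this order.
\begin{itemize}
\item Take $V=\{*_t: t\in[M]\}$, all weights $1$, and $C=M-2$.
\item For each $T\subseteq[M]$ meeting every $E\in\mathcal E$, take
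$V=\{*_t,0_t:t\in[M]\}$. The $t$-th triple has weights
$(p^{2t},p^{2t+1},p^{2t+1})$ if $t\in T$, and $(p^{2t},p^{2t},p^{2t})$ otherwise.
\item For each $T\subseteq[M]$ contained in no $E\in\mathcal E$, take $V=[n]$.
The $t$-th triple has weights $(p^{2t},p^{2t},p^{2t+1})$ if $t\in T$, and
$(p^{2t},p^{2t},p^{2t})$ otherwise.
\end{itemize}
In the last two cases, let $C$ be one less than the largest value of the
left-hand side on a word. An inequality of the second kind excludes the words
with $0$ on $T$ and no letter $1$. One of the third kind excludes the words with
$1$ on $T$. We obtain $J$ and $a$, with $p^M$ dividing every $a_i$, such that the
words in $K^a(J)$ are exactly those that are not forbidden. Put
$\Gamma=\Delta\cap K^a(J)$. By Step 1, $\tilde H_{M-1}(\Gamma;\Bbbk)$ is nonzero
exactly in characteristic $\ell$.

\emph{Step 3: realizing $\Delta$.} Put $A_t=a_{3t-2}+a_{3t-1}+a_{3t}$ and
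\[
J'=P(0,a_0)\prod_{t=1}^MP(3t,p^t)^{A_t/p^t-1}.
\]
We claim that $K^a(J')=\Delta$. Clearly $0$ is not a vertex. If
$\sigma\in\Delta$, then for each $t$ the copies of $P(3t,p^t)$ fit into the bins
of the $t$-th triple, so $\sigma\in K^a(J')$. Suppose instead that $\sigma$ has
two vertices in the $t$-th triple. Take the path that equals $p$ at $0$, equals
$p^{t'}$ on the $t'$-th triple for $t'\le t$, and equals $\infty$ afterwards. Its
slack at $a$ is $p+\dots+p^t<2p^t$. So its slack at $a-\ep_\sigma$ is negative,
which proves the claim.

\emph{Step 4: two generators.} Let $\delta$ be the degree of the generators of
$J'$ minus that of the generators of $J$. Choose powers $Z>Y$ of $p$, with $Y$
larger than $|\delta|$ and all $a_i$. Add two variables, extend $a$ by
$a_{n+1}=Y$ and $a_{n+2}=Z$, and put
\[
I_1=J'\cdot P(n+2,Z),\qquad I_2=J\cdot P(n+1,Y)\cdot P(n+2,1)^{Z-Y+\delta}.
\]
These ideals are generated in the same degree, and $0\le Z-Y+\delta<Z$.

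In $I_1$, the last factor fits only in bin $n+2$, and it fills that bin. So
$K^a(I_1)$ is the cone over $\Delta$ with apex $n+1$. In $I_2$, the factor
$P(n+1,Y)$ must fill bin $n+1$, and the last $Z-Y+\delta$ factors always fit in
bin $n+2$. So $K^a(I_2)$ is the cone over $K^a(J)$ with apex $n+2$. Thus
$K^a(I_1+I_2)$ is a union of two cones that intersect in $\Gamma$. By the
Mayer--Vietoris sequence and \eqref{E:betti},
\[
\beta_{M+1,a}(I_1+I_2)=\dim_\Bbbk\tilde H_{M-1}(\Gamma;\Bbbk).
\]

Finally, for each factor $P(r,d)$ of $I_1$ or $I_2$, insert a new variable $y$
after $x_r$ and before the next old variable. Let $u$ be the product of the
powers $y^d$ over the factors of $I_1$, and let $v$ be the corresponding product
for $I_2$. Then $\deg u=\deg v$. By \eqref{E:pardue}, setting the new variables
equal to zero sends $\langle u\rangle$ to $I_1$ and $\langle v\rangle$ to $I_2$.
If we extend $a$ by zeros, then $K^a(\langle u,v\rangle)=K^a(I_1+I_2)$.

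Hence $\beta_{M+1,a}(\langle u,v\rangle)$ equals $1$ in characteristic $\ell$ and
$0$ in characteristic zero. By \eqref{E:betti} and universal coefficients, no
multigraded Betti number is smaller in characteristic $\ell$ than in
characteristic zero. So the total Betti numbers differ.
\end{proof}

\end{document}
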